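\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-1}

\newcommand{\yt}{\mathbf{y}}
\newcommand{\Kt}{\mathbf{K}}
\newcommand{\zb}{\bar z}
\newcommand{\ub}{\bar u}
\newcommand{\xb}{\bar x}
\newcommand{\avK}[1]{\left\langle #1\right\rangle_{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Baryon Compression in the Color Glass Condensate\\
beyond the Classical Particle Picture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the baryon current of a large nucleus struck by a sheet of Color Glass
Condensate, at leading order and without the semi-classical approximation. The known
compression factor, $(Q_s/M)\langle x^{-2}\rangle^{1/2}$, is infinite for physical valence
distributions, which behave as $x^{-\alpha}$ with $\alpha\approx1/2$. We show that at depth
$L$ in the nucleus the divergent moment is replaced by
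$\int dx\,H_v(x,x)\,[1-\cos(2xML)]/x^2$, where $H_v$ is the valence generalized parton
distribution. The compression then grows as $L^{(1+\alpha)/2}$. For large $L$ we obtain the
evolution behind the sheet in closed form, including for dipole amplitudes with a Coulomb
tail. We also show that classical free streaming has an error of order $A^{-(1-\alpha)/3}$,
and that this exponent cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine how strongly the baryon charge of a nucleus is compressed in a high
energy collision, when its valence quarks have their physical distribution. Compression in the
fragmentation region was predicted by Anishetty, Koehler and McLerran \cite{AKM}. McLerran,
Schlichting and Sen (MSS) \cite{MSS} derived it in the Color Glass Condensate (CGC) \cite{MV}.
They expressed the current after the collision through the generalized parton distribution
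(GPD) $H(x,\xi,t)$ of the nucleon. For a large nucleus they neglected the skewness
$\xi\sim1/MR_A$ in comparison with $x$, where $M$ is the nucleon mass and $R_A$ the nuclear
radius. This gave classical free streaming, with corrections estimated to be of order
$A^{-1/3}$, and a rest frame density just behind the sheet of
\begin{equation}
\frac{n}{n_0}\simeq\frac{Q_s}{M}\left[\int_0^1\frac{dx}{x^2}\,q_v(x)\right]^{1/2}.
\label{eq:MSS}
\end{equation}
Here $n_0$ is the initial density, $Q_s^2$ the mean squared transverse momentum given to a
quark, and $q_v=q-\bar q$ is normalized to one.

Equation~(\ref{eq:MSS}) needs $q_v$ to vanish faster than $x$, and it was evaluated with
$q_v\propto x^{3/2}(1-x)^{3/2}$. Physical valence distributions grow as $x^{-\alpha}$, with a
Regge intercept $\alpha\approx1/2$ (see e.g.\ \cite{IKMT}). The integral then diverges as a
power, and it does so in the region $x\lesssim\xi$ where the approximation behind it fails.

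To our knowledge this problem has remained open. The same inverse moment occurs in the earlier
estimate of Frankfurt and Strikman \cite{FS}, who keep partons with $x\geq0.01$. Kolb\'e,
Lushozi, McLerran and Yu \cite{KLMY} follow classical constituent quarks of mass $m$ and find
a compression of order $Q_s/m$. The radiation computed in \cite{KMP} comes from a classical
particle, and the deceleration model of \cite{LK} is also classical. Realistic valence
distributions are used for net baryon spectra \cite{MTW} and in current initial state models
\cite{GMS,CGGE}, but these work with the final momentum distribution, which does not determine
the early time current.

In this paper we keep the full dependence on $\xi/x$. Our main result is that, at depth $L$ in
uniform nuclear matter, Eq.~(\ref{eq:MSS}) is replaced by
\begin{equation}
\frac{n^2}{n_0^2}=1+\frac{Q^2}{M^2}\,\Phi(ML),\qquad
\Phi(\nu)=\int_0^1dx\,H_v(x,x)\,\frac{1-\cos2x\nu}{x^2}.
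\label{eq:main}
\end{equation}
This holds for each configuration of the target, whatever the size of its mean squared
momentum transfer $Q^2$. The function $\Phi$ is finite for every $\alpha<1$. At large $L$ it
tends to the moment in Eq.~(\ref{eq:MSS}) when that moment exists, while for $\alpha=1/2$ it
gives $n/n_0\propto L^{3/4}$. We then solve for the current behind the sheet and determine the
accuracy of the classical picture. As in \cite{MSS}, we work at leading order, treat the target
as a thin sheet, and build the projectile from independent nucleons.

Section~\ref{sec:setup} expresses the current through a quark correlator of the incoming
projectile. Section~\ref{sec:single} uses a single quark wave to show why the divergence
disappears. Nuclei are treated in Sec.~\ref{sec:nuclei}, and Sec.~\ref{sec:conc} contains our
conclusions. Two longer derivations are given in the appendices.

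\section{Setting up the calculation}
\label{sec:setup}

\subsection{Dirac equation in the background field}

We use $y^\pm=(y^0\pm y^3)/\sqrt2$ and the gauge $A^+=0$. The target is a sheet at $y^+=0$
with fundamental Wilson line $V(\yt)$. For the components
$\psi=\frac12\gamma^-\gamma^+\Psi$ and $\chi=\frac12\gamma^+\gamma^-\Psi$ the Dirac equation is
\begin{equation}
i\sqrt2\,D_+\psi=h\chi,\qquad i\sqrt2\,\partial_-\chi=h\psi,\qquad
h=\gamma^0(m-i\gamma^iD_i).
\label{eq:dirac}
\end{equation}
The baryon current has components $j^+=\sqrt2\langle\psi^\dagger\psi\rangle$ and
$j^-=\sqrt2\langle\chi^\dagger\chi\rangle$, and $n^2=j^\mu j_\mu$. The brackets denote the
connected expectation value in the projectile, summed over flavors with weight $1/3$. We will
need the correlator just before the collision,
\begin{equation}
F(x^-,\xb^-)=\sqrt2\,\big\langle\psi^\dagger(0^-,\xb^-,\yt)\,\psi(0^-,x^-,\yt)\big\rangle .
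\end{equation}

\subsection{Crossing the sheet}

The sheet rotates the quark and gluon fields of the projectile, $\psi\to V\psi$ and
$A_i\to VA_iV^\dagger$. Hence
\begin{equation}
V^\dagger h(0^+)V=h(0^-)+\gamma^0\gamma^i\mathcal{A}_i,\qquad
\mathcal{A}_i=-iV^\dagger\partial_iV ,
\end{equation}
where $\mathcal{A}_i$ is Hermitian and traceless. We write the second equation in
(\ref{eq:dirac}) on both sides of the sheet, subtract, and integrate over $y^-$. Only smaller
values of $y^-$ lie in the past of a point on the sheet, so causality fixes the integration
constant:
\begin{equation}
V^\dagger\chi(0^+,y^-)=\chi(0^-,y^-)
+\frac{\gamma^0\gamma^i\mathcal{A}_i}{i\sqrt2}\int_0^\infty du\,\psi(0^-,y^--u).
\end{equation}

In a color singlet projectile, a color matrix between two quark fields can be replaced by its
normalized trace. Terms linear in $\mathcal{A}_i$ therefore vanish, and $j^+$ and $j^i$ are
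continuous. In the quadratic term ${\rm tr}\,\mathcal{A}_i\mathcal{A}_j$ is symmetric, so the
Dirac matrices reduce to $\delta^{ij}$. We obtain
\begin{equation}
j^-(0^+,y^-)-j^-(0^-,y^-)=\frac{Q^2}{2}\int_0^\infty du\,d\ub\;F(y^--u,y^--\ub),
\label{eq:jump}
\end{equation}
with $Q^2(\yt)={\rm tr}(\partial_iV^\dagger\partial_iV)/N_c$. This relation holds at each
transverse position and for each target configuration. We have not neglected the mass, spin,
binding or intrinsic transverse momentum of the quarks.

\subsection{Baryon current after the collision}

For $y^+>0$ the quarks propagate freely at leading order. At transverse momentum $\Kt$ one has
$h^2=m_T^2=\Kt^2+m^2$, and the retarded solution of Eq.~(\ref{eq:dirac}) is
\begin{equation}
\psi=\partial_-\Xi,\qquad\chi=\frac{h\,\Xi}{i\sqrt2},\qquad
\Xi=\int_0^\infty du\,J_0\big(m_T\sqrt{2y^+u}\big)\,\psi(0^+,y^--u).
\label{eq:ret}
\end{equation}
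This standard solution of the characteristic initial value problem can be checked with
\begin{equation}
\int_0^\infty du\,e^{-\sigma u}J_0(2\sqrt{\mu u})=\frac{e^{-\mu/\sigma}}{\sigma},
\qquad{\rm Re}\,\sigma>0 .
\label{eq:laplace}
\end{equation}
A wave $e^{\sigma y^-}$ is multiplied by $e^{-m_T^2y^+/2\sigma}$, which for $\sigma\to-ik^+$
is the on-shell phase.

To follow the current to $y^+>0$ we make the same transverse approximations as MSS. We neglect
the intrinsic transverse momentum and the transverse gradients of the projectile, and we
average over a homogeneous, isotropic target. The distribution of $\Kt$ is then the Fourier
transform of the dipole amplitude $D(r)$, the target average of
${\rm tr}\,V^\dagger(0)V(\mathbf{r})/N_c$. Writing $\avK{\cdots}$ for the average over $\Kt$,
so that $D(r)=\avK{J_0(Kr)}$, we find
\begin{equation}
j^-(y)=\frac12\int_0^\infty du\,d\ub\;F(y^--u,y^--\ub)
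\avK{m_T^2\,J_0\big(m_T\sqrt{2y^+u}\big)J_0\big(m_T\sqrt{2y^+\ub}\big)} .
\label{eq:jminus}
\end{equation}
The component $j^+$ follows from $\partial_+j^++\partial_-j^-=0$.

\section{Baryon stopping for a single quark wave}
\label{sec:single}

Consider the leading edge of a wave with zero transverse momentum,
$\psi(0^-,y^-)\propto e^{(\epsilon-ik^+)y^-}$ with $\epsilon>0$. Equations~(\ref{eq:ret}) and
(\ref{eq:laplace}) give
\begin{equation}
\begin{pmatrix}j^+\\ j^-\end{pmatrix}\propto
\avK{\begin{pmatrix}1\\ v\end{pmatrix}e^{2\epsilon(y^--vy^+)}},\qquad
v=\frac{m_T^2}{2\,[(k^+)^2+\epsilon^2]} .
\end{equation}
For a plane wave, $\epsilon\to0$, the velocity $v=dy^-/dy^+$ is that of a classical particle.
With $k^+=xP^+$ it produces the factor $1/x^2$ in Eq.~(\ref{eq:MSS}). For $\epsilon>0$ the
velocity stays bounded as $k^+\to0$.

The classical velocity thus applies only if the wavelength $1/k^+$ is short compared with the
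extent of the matter that the sheet has crossed. In a nucleus we should expect the growth of
$1/x^2$ to stop when the Ioffe length $1/(2xM)$ \cite{Ioffe} reaches the depth $L$. We now
derive this.

\section{Baryon stopping for nuclear projectiles}
\label{sec:nuclei}

Following \cite{MSS,KS}, we take independent unpolarized nucleons of momentum $P^+$. Their
density is
$\rho(y^-)=j^+(0^-,y^-)=\int\frac{d\Delta}{2\pi}\hat\rho(\Delta)e^{-i\Delta y^-}$, and
\begin{equation}
F(x^-,\xb^-)=\int\frac{d\Delta}{2\pi}\,\hat\rho(\Delta)\,e^{-i\Delta(x^-+\xb^-)/2}
\int dx\,H(x,\xi)\,e^{-ixP^+(x^--\xb^-)},
\label{eq:FGPD}
\end{equation}
with $\xi=\Delta/2P^+$. As in \cite{MSS} we have set $t=0$ in the GPD and dropped the GPD $E$,
which enters with a factor $\xi^2/(1-\xi^2)$ \cite{Diehl}. We do not expand in $\xi/x$.

The kernels in Eqs.~(\ref{eq:jump}) and (\ref{eq:jminus}) are symmetric in $u$ and $\ub$. They
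select the valence combination $H_v(x,\xi)=H(x,\xi)+H(-x,\xi)$, which has the double
distribution representation \cite{DD,Diehl}
\begin{equation}
H_v(x,\xi)=\int_0^1d\beta\int_0^1dz\,f(\beta,z)\sum_\pm
\delta\big(x\pm\beta-(2z-1)\xi\big).
\label{eq:DD}
\end{equation}
With $\zb=1-z$, the function $f$ obeys $f(\beta,z)=f(\beta,\zb)$ and vanishes for
$\beta>2\min(z,\zb)$. There is no $D$-term in this combination. For $x>0$,
\begin{equation}
q_v(x)=\int_0^1dz\,f(x,z),\qquad H_v(x,x)=\int_0^1dz\,f(2zx,z).
\label{eq:limits}
\end{equation}

We assume Regge behavior in the following sense. For some $\alpha<1$, the total variation of
$\beta^\alpha f(\beta,z)$ in $\beta$ is bounded uniformly in $z$, and
\begin{equation}
\lim_{\beta\to0}\beta^\alpha f(\beta,z)=q_0\,\varphi(z),\qquad
q_0>0,\quad\varphi\geq0,\quad\int_0^1dz\,\varphi=1 .
\label{eq:regge}
\end{equation}
Then $q_v\simeq q_0x^{-\alpha}$ at small $x$, and $|f|\leq c\beta^{-\alpha}$. Throughout, $c$
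stands for a constant that may change from line to line. The assumption holds for Radyushkin's
model \cite{DD,MR} with $q_v\propto x^{-\alpha}(1-x)^k$, $k\geq1$, because $\beta^\alpha f$ is
then bounded and monotonic. In that model $\varphi\propto(z\zb)^b$ with $b\geq0$.

Inserting Eq.~(\ref{eq:DD}) into Eq.~(\ref{eq:FGPD}), the symmetric part of $F$ becomes
\begin{equation}
\int d\beta\,dz\,f(\beta,z)\,\cos\big[\beta P^+(x^--\xb^-)\big]\;\rho(zx^-+\zb\xb^-).
\end{equation}
In Eq.~(\ref{eq:jminus}) we now set $u=\ell(1+\zb w)$ and $\ub=\ell(1-zw)$. Then
$zu+\zb\ub=\ell$, $u-\ub=\ell w$ and $du\,d\ub=\ell\,d\ell\,dw$. The two signs of $w$
contribute equally, by the symmetry $z\leftrightarrow\zb$. With $\nu=P^+\ell$ and
$\tau=\sqrt{2y^+\ell}$, the current is
\begin{align}
j^-(y)&=\int_0^\infty d\ell\,\rho(y^--\ell)\,G(y^+,\ell),\nonumber\\
j^+(y)&=\rho(y^-)-\int_0^\infty d\ell\,\rho'(y^--\ell)\,B(y^+,\ell),
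\label{eq:conv}
\end{align}
where $B=\int_0^{y^+}dy'^+\,G(y'^+,\ell)$ and
\begin{align}
G(y^+,\ell)={}&\ell\int d\beta\,dz\,f(\beta,z)\int_0^{1/z}dw\,\cos(\beta\nu w)\nonumber\\
&\times\avK{m_T^2\,J_0\big(m_T\tau\sqrt{1+\zb w}\big)\,J_0\big(m_T\tau\sqrt{1-zw}\big)} .
\label{eq:G}
\end{align}
Thus $G$ is the current $j^-$ of one nucleon struck at the origin, and $\tau$ is the proper
time since it was struck. The function $B$ is the part of its baryon number that has fallen
behind by more than $\ell$.

These integrals converge absolutely. The support of $f$ gives
$\int d\beta\,|f|\leq cz^{1-\alpha}$, the range of $w$ gives a factor $1/z$, and $z^{-\alpha}$
is integrable. Using $|J_0(T)|\leq\min(1,T^{-1/2})$ we get
\begin{equation}
|G|\leq c\,\ell\,\min\Big(\avK{m_T^2},\ \avK{m_T}/\tau\Big).
\end{equation}
The current is therefore finite at all $y^+>0$ as soon as $\avK{m_T}<\infty$, which we assume
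from here on. This includes targets with a Coulomb tail $d^2K/K^4$, for which $\avK{K^2}$
diverges.

\subsection{Compression at the sheet}

The jump (\ref{eq:jump}) is given by the same convolution, with the average in
Eq.~(\ref{eq:G}) replaced by $Q^2$. The $w$ integral is then elementary. Substituting
$\beta=2zx$ and using Eq.~(\ref{eq:limits}), the kernel becomes
\begin{equation}
\frac{Q^2}{P^+}\int d\beta\,dz\,f(\beta,z)\frac{\sin(\beta\nu/z)}{\beta}
=\frac{Q^2}{P^+}\int_0^1\frac{dx}{x}\,H_v(x,x)\sin2x\nu
=\frac{Q^2}{2P^+}\,\Phi'(\nu).
\label{eq:front}
\end{equation}
Only the GPD on the line $x=\xi$ enters. This is the position space counterpart of the leading
order dispersion relation for Compton form factors \cite{disp,KMPK}.

We now go to the rest frame of the projectile, where $P^+=M/\sqrt2$ and initially
$j^+=j^-=n_0/\sqrt2$. We define $L=y^-/\sqrt2$, which on the sheet measures the distance it has
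travelled, and $d=\sqrt2\,y^+$, the distance behind the sheet. Since $n^2=2j^+j^-$, an
integration by parts gives
\begin{equation}
\frac{n^2(L)}{n_0^2(L)}=1+\frac{Q^2}{M^2}\,\frac1{n_0(L)}
\int_{-\infty}^LdL'\,\frac{dn_0}{dL'}\,\Phi\big(M(L-L')\big)
\label{eq:profile}
\end{equation}
for any density profile. For uniform matter with a sharp surface at $L=0$ this is
Eq.~(\ref{eq:main}).

If $\alpha<-1$, then $H_v(x,x)/x^2$ is integrable, and the cosine drops out of $\Phi$ at large
$\nu$ by the Riemann--Lebesgue lemma. Using the symmetry of $f$,
\begin{equation}
\Phi(\infty)=\int d\beta\,dz\,f(\beta,z)\,\frac{2z}{\beta^2}
=\int_0^1\frac{dx}{x^2}\,q_v(x).
\end{equation}
For $Q\gg M$ we recover Eq.~(\ref{eq:MSS}), in the whole range where it is finite.

If $-1<\alpha<1$, Eqs.~(\ref{eq:limits}) and (\ref{eq:regge}) show that $x^\alpha H_v(x,x)$ is
bounded and tends to $q_0\cR$ as $x\to0$. Here $\cR=\int dz\,\varphi(z)(2z)^{-\alpha}$ is the
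usual skewness ratio \cite{MR}. After rescaling $x$ by $2\nu$, dominated convergence gives
\begin{equation}
\Phi(\nu)\simeq\frac{\kappa}{1+\alpha}\,(2\nu)^{1+\alpha},\qquad
\kappa=\frac{\pi q_0\cR}{2\,\Gamma(1+\alpha)\cos(\pi\alpha/2)} .
\label{eq:kappa}
\end{equation}
For $ML\to\infty$ the compression is therefore
\begin{equation}
\frac{n}{n_0}\simeq\sqrt{\frac{\kappa}{1+\alpha}}\;\frac QM\,(2ML)^{(1+\alpha)/2}.
\label{eq:growth}
\end{equation}
For $\alpha=1/2$ and $L\sim R_A$ it grows as $A^{1/4}$ with the mass number of the projectile,
whereas Eq.~(\ref{eq:MSS}) does not depend on its size.

As an example, take $q_v=\frac{35}{32}x^{-1/2}(1-x)^3$ and $b=1$. Then $\cR=4\sqrt2/5$ and
$\kappa=\frac74\sqrt\pi$. At $L=6$~fm, Eq.~(\ref{eq:growth}) gives $n/n_0\approx30\,Q/M$. The
distribution used in \cite{MSS} gives $4\,Q/M$.

\subsection{Space-time picture behind the sheet}

From now on we take $0<\alpha<1$. We evaluate $G$ for $\nu\to\infty$ at fixed $\tau$. An
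integration by parts gives, for $\omega>0$,
\begin{equation}
\omega^{1-\alpha}\int d\beta\,f\cos\beta\omega
=-\int_{\beta>0}d(\beta^\alpha f)\int_0^{\beta\omega}ds\,s^{-\alpha}\cos s .
\end{equation}
The inner integral is bounded and tends to $\Gamma(1-\alpha)\sin(\pi\alpha/2)$. The right hand
side is thus bounded uniformly in $z$ and $\omega$, and it tends to
$q_0\varphi(z)\Gamma(1-\alpha)\sin(\pi\alpha/2)$. With $\omega=\nu w$ in Eq.~(\ref{eq:G}), this
yields the bound
\begin{equation}
|G|\leq c\,\ell\,\nu^{\alpha-1}\avK{m_T}/\tau ,
\label{eq:Gbound}
\end{equation}
and, by dominated convergence,
\begin{align}
G&\simeq\frac{\kappa}{P^+}\,(2\nu)^\alpha\,S(\tau),\qquad
S(\tau)=\avK{m_T^2\,g(m_T\tau)},\label{eq:scaling}\\
g(T)&=\frac{\alpha}{2^\alpha\cR}\int_0^1dz\,\varphi(z)\int_0^{1/z}dw\,w^{\alpha-1}
J_0\big(T\sqrt{1+\zb w}\big)J_0\big(T\sqrt{1-zw}\big),\label{eq:g}
\end{align}
with $g(0)=1$. The bound (\ref{eq:Gbound}) allows us to integrate this limit over $\ell$ and
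$y^+$.

For the profiles $\varphi\propto(z\zb)^b$, which we use in the rest of this subsection,
Appendix~\ref{app:g} reduces Eq.~(\ref{eq:g}) to
\begin{equation}
g(T)=\Ex\Big[J_0\big(2T\sqrt{X/Y}\big)\Big].
\label{eq:beta}
\end{equation}
Here $\Ex$ averages over independent $X,Y\in(0,1)$ with normalized weights proportional to
\begin{equation}
[X(1-X)]^{(\alpha-1)/2}\qquad\text{and}\qquad Y^{b-\alpha}(1-Y)^{\alpha/2-1}.
\label{eq:weights}
\end{equation}
For massless quarks $\avK{K^2J_0(Kr)}=-\nabla^2D(r)$. The time dependence is then given
directly by the dipole amplitude,
\begin{equation}
S(\tau)=-\Ex\Big[\nabla^2D(r)\Big]_{r=2\tau\sqrt{X/Y}} .
\label{eq:S}
\end{equation}
At proper time $\tau$ the baryon current probes dipoles whose size is of order $2\tau$.

At early times $S\to\avK{K^2}$, in agreement with Eq.~(\ref{eq:front}). In the presence of a
Coulomb tail, where $1-D\simeq\frac14Q_0^2r^2\ln(1/r^2\Lambda^2)$ at small $r$, one finds
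instead $S\simeq Q_0^2\ln(1/\tau^2\Lambda^2)$. The elapsed time thus cuts off the logarithmic
divergence of $\avK{K^2}$. At late times, if $\nabla^2D$ falls faster than $r^{-2}$,
Appendix~\ref{app:g} gives
\begin{equation}
S(\tau)\simeq\frac{q_0}{2\kappa}\,\avK{K^{1-\alpha}}\,\tau^{-1-\alpha}.
\label{eq:late}
\end{equation}

This limit provides a check. Classical quarks move along $\ell=K^2y^+/2(xP^+)^2$, so that
\begin{equation}
B_{\rm cl}=\avK{\int_0^{x_*}dx\,q_v(x)},\qquad
G_{\rm cl}=\frac{\avK{x_*q_v(x_*)}}{2y^+},\qquad x_*=\frac{K\tau}{2\nu}.
\label{eq:cl}
\end{equation}
At small $x_*$ this coincides with Eqs.~(\ref{eq:scaling}) and (\ref{eq:late}), in which the
profile parameter $b$ has cancelled.

We can now follow the compression away from the sheet. In uniform matter of density $\rho_0$,
Eq.~(\ref{eq:conv}) gives $j^+=\rho_0[1-B(y^+,y^-)]$ and $j^-=\rho_0\int_0^{y^-}d\ell\,G$. For
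$ML\to\infty$ at fixed $Ld$, Eq.~(\ref{eq:Gbound}) shows that $B$ vanishes as
$(ML)^{\alpha-1}$. Hence
\begin{equation}
\frac{n^2}{n_0^2}\simeq\frac{\kappa\,(2ML)^{1+\alpha}}{M^2}
\int_0^1ds\,s^\alpha\,S\big(\sqrt{2sLd}\big).
\label{eq:layer}
\end{equation}
The value (\ref{eq:growth}) persists over a distance $d_*=1/(2Q_s^2L)$. For $d\gg d_*$,
Eq.~(\ref{eq:layer}) turns into the power law
\begin{equation}
\frac{n^2}{n_0^2}\simeq\frac{q_0}{1+\alpha}\,\frac{\avK{K^{1-\alpha}}}{M^{1-\alpha}}
\left(\frac{2L}{d}\right)^{(1+\alpha)/2}.
\label{eq:power}
\end{equation}
For $\alpha=1/2$ this is $n/n_0\propto(Q_s/M)^{1/4}(L/d)^{3/8}$. The linear growth with $Q_s$
found in \cite{MSS,KLMY} is thus confined to the layer $d\lesssim d_*$.

The same solution describes how baryon charge builds up far from the beam rapidity $y_B$. With
$\eta=\frac12\ln(y^+/\ell)$ one has $2\nu=M\tau e^{y_B-\eta}$, so large $\nu$ at fixed $\tau$
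means large $y_B-\eta$. The baryon number per nucleon in a bin of $\eta$ is the difference of
$B$ between its edges. It corresponds to the density
\begin{equation}
\frac{dN_B}{d\eta}\simeq(1-\alpha)\,\kappa\,\big(M\tau e^{y_B-\eta}\big)^{\alpha-1}
\int_0^{\tau^2}d\tau'^2\,S(\tau').
\end{equation}
For $D=e^{-Q_s^2r^2/4}$ the integral equals $Q_s^2\tau^2\,\Ex[e^{-Q_s^2\tau^2X/Y}]$. In the
limit $b\to\infty$ the GPD is independent of $\xi$, and $Y=\cR=1$. The average over $X$ is then
Poisson's integral for the modified Bessel function, and
\begin{equation}
\frac{dN_B}{d\eta}\simeq q_0\,\Gamma\Big(\frac{3-\alpha}2\Big)
\Big(\frac{Q_s}{M}e^{\eta-y_B}\Big)^{1-\alpha}
\left[\sqrt\pi\,Q_s\tau\,e^{-Q_s^2\tau^2/2}\,I_{\alpha/2}\Big(\frac{Q_s^2\tau^2}2\Big)\right].
\label{eq:formation}
\end{equation}
The prefactor is the momentum space spectrum at fixed $Q_s$ \cite{MTW,GMS}. The square bracket,
which is absent in the classical picture, rises as $(Q_s\tau)^{1+\alpha}$ and tends to one. The
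stopped charge therefore forms in a proper time of order $1/Q_s$.

\subsection{Accuracy of the classical particle picture}

Finally we compare Eq.~(\ref{eq:conv}) with the current $j^\pm_{\rm cl}$ of MSS, which follows
from it by using the kernels (\ref{eq:cl}). In the rest frame, let
$\rho=\rho_0\,\Omega(y^-/R_A)$ with a fixed smooth and rapidly decreasing profile $\Omega$. We
take $m=0$ and assume that the probability density of $\ln K^2$ has two integrable derivatives.
This allows both a Gaussian dipole and a smooth Coulomb tail. Appendix~\ref{app:cl} shows that,
for all $y^+>0$ and all $y^-$,
\begin{equation}
|j^+-j^+_{\rm cl}|\leq\frac{c\,\rho_0}{(MR_A)^{1-\alpha}},\qquad
|j^--j^-_{\rm cl}|\leq\frac{R_A}{y^+}\,\frac{c\,\rho_0}{(MR_A)^{1-\alpha}} .
\label{eq:error}
\end{equation}
The constant is independent of $R_A$ and of the overall scale $Q_s$ of the momentum transfer.
Neither bound holds with a larger power of $MR_A$ in the denominator.

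At times $y^+\sim R_A$ these bounds justify the classical picture of \cite{MSS} for physical
valence distributions. Its uniform error is of order $A^{-(1-\alpha)/3}$, which for
$\alpha=1/2$ is $A^{-1/6}$ rather than $A^{-1/3}$. Relative to the current in
Eq.~(\ref{eq:power}), the second bound is of order $(d_*/d)^{(1-\alpha)/2}$. The classical
description of $j^-$ thus sets in at $d\gg d_*$.

\section{Summary and Conclusions}
\label{sec:conc}

We have computed the leading order baryon current of a nucleus behind a CGC sheet without
expanding in the skewness. The compression at the sheet is given by Eqs.~(\ref{eq:main}) and
(\ref{eq:profile}). These reproduce the earlier result where it is finite, and they remove its
divergence for physical valence distributions. The compression then grows with the size of the
nucleus. For large nuclei, Eq.~(\ref{eq:S}) describes the whole passage from this quantum
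regime to classical free streaming.

The largest densities occur in a thin layer, and the excess current there is carried by a
fraction of order $(ML)^{\alpha-1}$ of the baryon number. They should not be read as densities
of equilibrated matter. Reaching them also requires a target thinner than $d_*$. For
$Q_s=5$~GeV and $L=6$~fm one has $d_*\approx10^{-4}$~fm, while a lead nucleus at
$\sqrt{s_{NN}}=5$~TeV is contracted to about $10^{-6}$~fm in this frame.

We have not included gluon radiation, rescattering, or the evolution of the GPD and of the
dipole. Nuclear shadowing, which acts at $x\sim1/ML$, would change the correlator
(\ref{eq:FGPD}), and Eq.~(\ref{eq:jump}) can be used to include it. These effects will have to
be added before the results can serve as quantitative initial conditions.

\appendix

\section{Evaluation of the scaling function}
\label{app:g}

Both sides of Eq.~(\ref{eq:beta}) are bounded, continuous and equal to one at $T=0$. For such a
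function define
\begin{equation}
\mathcal{L}(\mu)=\int_0^\infty d\ell\,e^{-\ell}\ell^\alpha g(2\sqrt{\mu\ell}),\qquad
\mathcal{M}(\lambda)=\int_0^\infty d\mu\,\mu^{\lambda-1}\mathcal{L}(\mu).
\end{equation}
Up to a power of $\mu$, $\mathcal{L}$ is a Laplace transform in the variable $1/\mu$. By the
uniqueness of Laplace and Mellin transforms, it suffices to show that the two sides give the
same $\mathcal{M}$ for $0<\lambda<1/4$, up to a constant factor. Below, $\propto$ omits factors
that depend only on $\alpha$ and $b$.

We start from Eq.~(\ref{eq:g}) and return to the variables $u$ and $\ub$:
\begin{equation}
\mathcal{L}\propto\int_0^1dz\,(z\zb)^b\int_0^\infty du\,d\ub\,|u-\ub|^{\alpha-1}
e^{-zu-\zb\ub}J_0(2\sqrt{\mu u})J_0(2\sqrt{\mu\ub}).
\end{equation}
The identity $|u-\ub|^{\alpha-1}\propto\int dp\,|p|^{-\alpha}e^{ip(u-\ub)}$ may be used between
functions that are integrable and square integrable. With Eq.~(\ref{eq:laplace}) it gives
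\begin{equation}
\mathcal{L}\propto\int_0^1dz\,(z\zb)^b\int_{-\infty}^\infty dp\,|p|^{-\alpha}\,We^{-\mu W},
\end{equation}
where
\begin{equation}
W=\frac1{z-ip}+\frac1{\zb+ip}=\frac1{(z-ip)(\zb+ip)} .
\end{equation}
The Mellin transform turns $We^{-\mu W}$ into $\Gamma(\lambda)W^{1-\lambda}$. The order of
integration can be exchanged because ${\rm Re}\,W\geq1/(1+p^2)$ and
$\int dp\,|p|^{-\alpha}|W|(1+p^2)^\lambda\leq c\,(z\zb)^{-\alpha}$. Next we insert
$\Gamma(1-\lambda)\sigma^{\lambda-1}=\int_0^\infty du\,u^{-\lambda}e^{-\sigma u}$ for both
factors of $W$, and use the Fourier identity in reverse:
\begin{equation}
\mathcal{M}\propto\frac{\Gamma(\lambda)}{\Gamma(1-\lambda)^2}\int_0^1dz\,(z\zb)^b
\int_0^\infty du\,d\ub\,(u\ub)^{-\lambda}|u-\ub|^{\alpha-1}e^{-zu-\zb\ub}.
\end{equation}

The integrand is now positive, and by symmetry we may take $u>\ub$. We trade $z$ for
$\ell=zu+\zb\ub$ and put $u=\ell/t_1$, $\ub=\ell t_2$, so that
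$z\zb=t_1(1-t_1)(1-t_2)/(1-t_1t_2)^2$. The $\ell$ integral gives $\Gamma(1+\alpha-2\lambda)$,
multiplied by
\begin{equation}
I=\int_0^1dt_1\,dt_2\;
\frac{t_1^{a_2-1}\,t_2^{a_3-1}\,(1-t_1)^b(1-t_2)^b}{(1-t_1t_2)^{a_1}} ,
\end{equation}
where $a_1=2+2b-\alpha$, $a_2=1+b-\alpha+\lambda$ and $a_3=1-\lambda$. Expanding the
denominator,
\begin{equation}
I=\frac{\Gamma(a_2)\Gamma(a_3)\Gamma(1+b)^2}{\Gamma(a_2+b+1)\Gamma(a_3+b+1)}\;
{}_3F_2(a_1,a_2,a_3;\,a_3+b+1,\,a_2+b+1;\,1).
\end{equation}
The two lower parameters equal $1+a_1-a_2$ and $1+a_1-a_3$. For such parameters Dixon's theorem
\cite{DLMF} states that the series equals
\begin{equation}
\frac{\Gamma(1+\frac{a_1}2)\,\Gamma(1+\frac{a_1}2-a_2-a_3)\,\Gamma(1+a_1-a_2)\,\Gamma(1+a_1-a_3)}
{\Gamma(1+a_1)\,\Gamma(1+a_1-a_2-a_3)\,\Gamma(1+\frac{a_1}2-a_2)\,\Gamma(1+\frac{a_1}2-a_3)},
\end{equation}
provided $1+\frac{a_1}2-a_2-a_3>0$. In our case this combination is $\alpha/2$. Since $a_1$ and
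$a_2+a_3$ do not depend on $\lambda$,
\begin{equation}
I\propto\frac{\Gamma(1+b-\alpha+\lambda)\,\Gamma(1-\lambda)}
{\Gamma(1+\frac\alpha2-\lambda)\,\Gamma(1+b-\frac\alpha2+\lambda)} .
\end{equation}
The duplication formula for $\Gamma(1+\alpha-2\lambda)$ now gives
\begin{equation}
\mathcal{M}\propto4^{-\lambda}\,
\frac{\Gamma(\lambda)\,\Gamma(\frac{1+\alpha}2-\lambda)}{\Gamma(1-\lambda)}\,
\frac{\Gamma(1+b-\alpha+\lambda)}{\Gamma(1+b-\frac\alpha2+\lambda)} .
\label{eq:mellin}
\end{equation}

For the right hand side of Eq.~(\ref{eq:beta}) we use
$\int_0^\infty d\mu\,\mu^{\lambda-1}J_0(2\sqrt\mu)=\Gamma(\lambda)/\Gamma(1-\lambda)$, which
converges absolutely for $0<\lambda<1/4$. It gives
\begin{equation}
\mathcal{M}=4^{-\lambda}\,\frac{\Gamma(\lambda)\,\Gamma(1+\alpha-\lambda)}{\Gamma(1-\lambda)}\,
\Ex[X^{-\lambda}]\,\Ex[Y^\lambda].
\end{equation}
The weights (\ref{eq:weights}) have the moments
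\begin{equation}
\Ex[X^{-\lambda}]=\frac{\Gamma(\frac{1+\alpha}2-\lambda)\,\Gamma(1+\alpha)}
{\Gamma(\frac{1+\alpha}2)\,\Gamma(1+\alpha-\lambda)},\qquad
\Ex[Y^\lambda]=\frac{\Gamma(1+b-\alpha+\lambda)\,\Gamma(1+b-\frac\alpha2)}
{\Gamma(1+b-\alpha)\,\Gamma(1+b-\frac\alpha2+\lambda)} .
\end{equation}
These reproduce Eq.~(\ref{eq:mellin}), which proves Eq.~(\ref{eq:beta}).

It remains to derive Eq.~(\ref{eq:late}). Let $\zeta=X/Y$. The region $\zeta>1/2$ contributes
$o(\tau^{-2})$ to Eq.~(\ref{eq:S}). For $\zeta<1/2$ the probability density of $\zeta$ is
bounded by $c\,\zeta^{(\alpha-1)/2}$, and as $\zeta\to0$ it behaves as
\begin{equation}
\frac{\Gamma(1+\alpha)}{\Gamma(\frac{1+\alpha}2)^2}\;\Ex\big[Y^{(1+\alpha)/2}\big]\;
\zeta^{(\alpha-1)/2}.
\end{equation}
For our profiles
$\cR=2^{-\alpha}\Gamma(1+b-\alpha)\Gamma(2+2b)/[\Gamma(1+b)\Gamma(2+2b-\alpha)]$, and the
duplication formula shows that $\Ex[Y^{(1+\alpha)/2}]=1/\cR$. Changing variables to
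$r=2\tau\sqrt\zeta$, we find
\begin{equation}
S(\tau)\simeq-\frac{2\,\Gamma(1+\alpha)}{\cR\,\Gamma(\frac{1+\alpha}2)^2\,(2\tau)^{1+\alpha}}
\int_0^\infty dr\,r^\alpha\,\nabla^2D(r).
\end{equation}
By the two dimensional Fourier transform of $r^{\alpha-1}$, the integral equals
$-2^\alpha\avK{K^{1-\alpha}}\Gamma(\frac{1+\alpha}2)/\Gamma(\frac{1-\alpha}2)$. The reflection
formula then gives Eq.~(\ref{eq:late}).

\section{Bounds on the classical approximation}
\label{app:cl}

By Eqs.~(\ref{eq:FGPD}) and (\ref{eq:DD}), the two quark fields carry the momenta $p+z\Delta$
and $p-\zb\Delta$, where $p=\beta P^+$. Attaching the on-shell phase to each gives
\begin{equation}
j^+=\int\frac{d\Delta}{2\pi}\,\hat\rho(\Delta)\,e^{-i\Delta y^-}
\int d\beta\,dz\,f\,\phi(\omega),\qquad
\omega=\frac{\Delta\,y^+}{2(p+z\Delta)(p-\zb\Delta)},
\end{equation}
with $\phi(\omega)=\avK{e^{i\omega K^2}}$. The classical current has the same form with
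$\omega_{\rm cl}=\Delta\,y^+/2p^2$.

Inside the average, $\omega\partial_\omega$ acts as a derivative with respect to $\ln K^2$.
Integrating by parts shows that $\phi$, $\omega\partial_\omega\phi$ and
$(\omega\partial_\omega)^2\phi$ are bounded, by constants that do not change when $K$ is
rescaled. For $p\geq2|\Delta|$, the arguments $\omega$ and $\omega_{\rm cl}$ have the same sign
and $|\ln(\omega/\omega_{\rm cl})|\leq2|\Delta|/p$. Hence, for all $p$,
\begin{equation}
|\phi(\omega)-\phi(\omega_{\rm cl})|\leq c\,\min(1,|\Delta|/p),
\end{equation}
and the same holds for $\omega\partial_\omega\phi$. With $|f|\leq c\beta^{-\alpha}$, the
integral over $\beta$ is at most $c\,|\Delta/P^+|^{1-\alpha}$. It follows that
\begin{equation}
|j^+-j^+_{\rm cl}|\leq c\int d\Delta\,|\hat\rho|\,\Big|\frac{\Delta}{P^+}\Big|^{1-\alpha},\qquad
|j^--j^-_{\rm cl}|\leq\frac{c}{y^+}\int\frac{d\Delta}{|\Delta|}\,|\hat\rho|\,
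\Big|\frac{\Delta}{P^+}\Big|^{1-\alpha}.
\end{equation}
The second bound comes from current conservation, which replaces $\phi$ by
$\omega\partial_\omega\phi/(i\Delta y^+)$ in the difference of the currents. There is no
integration constant, since both that difference and its Fourier integral vanish as
$y^-\to-\infty$. Rescaling $\Delta$ by $R_A$ gives Eq.~(\ref{eq:error}).

To see that the power is optimal, set $y^+=\theta/R_A$ and let $R_A\to\infty$ at fixed $\theta$
and $y^-/R_A$. By Eq.~(\ref{eq:Gbound}), $(MR_A)^{1-\alpha}|j^+-\rho|\leq c\,\theta^{1/2}$. By
Eq.~(\ref{eq:cl}), $(MR_A)^{1-\alpha}(j^+_{\rm cl}-\rho)$ tends to a nonzero constant times
\begin{equation}
\theta^{(1-\alpha)/2}\int_0^\infty ds\,s^{(\alpha-1)/2}\,\Omega'(y^-/R_A-s).
\end{equation}
The integral is a fractional derivative of $\Omega$ and does not vanish identically. For small
fixed $\theta$ the classical term is the larger one, so $(MR_A)^{1-\alpha}(j^+-j^+_{\rm cl})$
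does not tend to zero. The same argument applies to $y^+j^-/R_A$, with $\Omega$ in place of
$\Omega'$.

\begin{thebibliography}{99}
\bibitem{AKM} R.~Anishetty, P.~Koehler and L.~D.~McLerran, Phys.\ Rev.\ D {\bf 22}, 2793 (1980).
\bibitem{MSS} L.~D.~McLerran, S.~Schlichting and S.~Sen, \emph{Space-Time Picture of Baryon
Stopping in the Color-Glass Condensate}, arXiv:1811.04089.
\bibitem{MV} L.~D.~McLerran and R.~Venugopalan, Phys.\ Rev.\ D {\bf 49}, 2233 (1994).
\bibitem{IKMT} K.~Itakura, Yu.~V.~Kovchegov, L.~McLerran and D.~Teaney, arXiv:hep-ph/0305332.
\bibitem{FS} L.~Frankfurt and M.~Strikman, Phys.\ Rev.\ Lett.\ {\bf 91}, 022301 (2003).
\bibitem{KLMY} I.~Kolb\'e, M.~Lushozi, L.~D.~McLerran and G.~Yu, Phys.\ Rev.\ C {\bf 103},
044908 (2021).
\bibitem{KMP} K.~Kajantie, L.~D.~McLerran and R.~Paatelainen, arXiv:1903.01381 and
arXiv:1911.12738.
\bibitem{LK} M.~Li and J.~I.~Kapusta, Phys.\ Rev.\ C {\bf 99}, 014906 (2019).
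\bibitem{MTW} Y.~Mehtar-Tani and G.~Wolschin, Phys.\ Rev.\ Lett.\ {\bf 102}, 182301 (2009).
\bibitem{GMS} O.~Garcia-Montero and S.~Schlichting, arXiv:2409.06788.
\bibitem{CGGE} L.~Constantin, O.~Garcia-Montero, N.~G\"otz and H.~Elfner, arXiv:2605.16914.
\bibitem{Ioffe} B.~L.~Ioffe, Phys.\ Lett.\ B {\bf 30}, 123 (1969).
\bibitem{KS} Yu.~V.~Kovchegov and M.~D.~Sievert, Nucl.\ Phys.\ B {\bf 903}, 164 (2016).
\bibitem{Diehl} M.~Diehl, Phys.\ Rept.\ {\bf 388}, 41 (2003).
\bibitem{DD} D.~M\"uller, D.~Robaschik, B.~Geyer, F.-M.~Dittes and J.~Ho\v{r}ej\v{s}i,
Fortsch.\ Phys.\ {\bf 42}, 101 (1994); A.~V.~Radyushkin, arXiv:hep-ph/9810466.
\bibitem{MR} I.~V.~Musatov and A.~V.~Radyushkin, arXiv:hep-ph/9905376.
\bibitem{disp} I.~V.~Anikin and O.~V.~Teryaev, Phys.\ Rev.\ D {\bf 76}, 056007 (2007);
M.~Diehl and D.~Yu.~Ivanov, arXiv:0707.0351.
\bibitem{KMPK} K.~Kumeri\v{c}ki, D.~M\"uller and K.~Passek-Kumeri\v{c}ki, arXiv:0805.0152.
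\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Eq.~16.4.4.
\end{thebibliography}

\end{document}
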